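\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\mco}{\mathcal O}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Resolvent estimates for star-shaped waveguides]{A short proof of the resolvent estimates for star-shaped waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the four resolvent estimates of Christiansen and Datchev for the Dirichlet Laplacian on star-shaped waveguides and on a planar strip with a convex obstacle. Each estimate comes from moving the solution along one inward pointing vector field and completing a square. The argument uses no elliptic regularity, and so it applies to Lipschitz domains.
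\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet Laplacian on an unbounded open set $\Omega\subset\R^d$, $d\ge2$, with locally Lipschitz boundary. Write points as $(x,y)\in\R\times\R^{d-1}$ and the outward unit normal as $\nu=(\nu_x,\nu_y)$. All conditions on $\nu$ are understood to hold almost everywhere. Christiansen and Datchev \cite{cd} bounded the resolvent up to the continuous spectrum for domains of the following kind.

\medskip
\noindent\textbf{Definition.} The set $\Omega$ is \emph{star shaped with respect to $x=\pm\infty$} when
\begin{equation}\label{e:star}
x\nu_x\le0\quad\text{on }\partial\Omega.
\end{equation}

Their four resolvent estimates are the main results of \cite{cd}, and are the input for the theorems there on wave decay and resonance-free regions. Our purpose is to prove all four by one elementary argument.

\subsection{Resolvent estimates}
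The theorems are numbered as in \cite{cd}. The weights, the powers of the energy, and the constant in Theorem~\ref{t:one} are unchanged. The hypotheses are slightly weaker: in \cite{cd} the domain must be convex or $C^{1,1}$ near each boundary point, and the obstacle in Theorem~\ref{t:obs} must be $C^{1,1}$.

For a domain lying in a half space, the estimate holds at all energies.

\begin{thm}\label{t:one}
Let $\Omega\subset\{x>0\}$ obey \eqref{e:star}. If $0<\delta\le1$ and $z\in\mathbb C\setminus[0,\infty)$, then
\[
\big\|(1+x)^{-\frac{3+\delta}2}(-\Delta-z)^{-1}(1+x)^{-\frac{3+\delta}2}\big\|_{L^2(\Omega)\to L^2(\Omega)}\le\frac3\delta\,(1+|z|^{1/2}).
\]
\end{thm}

For other domains, one asks that the boundary flare somewhere.

\begin{thm}\label{t:flare}
Let $\Omega$ obey \eqref{e:star}. Assume that, for some open interval $I$ and some $C_I>0$, the set $\Omega\cap\{x\in I\}$ is bounded and
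\begin{equation}\label{e:flare}
x\nu_x\le-C_I
\end{equation}
on $\partial\Omega\cap\{x\in I\}$. Given $\delta>0$, there exist $C,E_0>0$ such that
\begin{equation}\label{e:main}
\big\|(1+|x|)^{-\frac{3+\delta}2}(-\Delta-E-i\varepsilon)^{-1}(1+|x|)^{-\frac{3+\delta}2}\big\|_{L^2(\Omega)\to L^2(\Omega)}\le CE^{1/2}
\end{equation}
whenever $E\ge E_0$ and $0<\varepsilon\le1$.
\end{thm}

In the plane, each channel may have one flat wall.

\begin{thm}\label{t:flat}
Let $\Omega\subset\R^2$ obey \eqref{e:star}, let $I$ be an open interval, and let $C_I>0$. Assume that $\Omega\cap\{x\in I\}$ is a union of bounded open sets $\Omega_1,\dots,\Omega_K$ whose closures are disjoint. Assume also that there are $a_1,\dots,a_K\in\R$ such that, at points of $\partial\Omega\cap\partial\Omega_k\cap\{x\in I\}$, either \eqref{e:flare} holds or $y=a_k$. Then the conclusion of Theorem~\ref{t:flare} holds.
\end{thm}

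The last estimate does not require \eqref{e:star}.

\begin{thm}\label{t:obs}
The conclusion of Theorem~\ref{t:flare} holds for $\Omega=(\R\times(-1,1))\setminus\overline\mco$, whenever $\mco$ is a nonempty, open, strictly convex set with $C^1$ boundary and with compact closure in $\R\times(-1,1)$.
\end{thm}

\subsection{Background and context}
The only earlier proof of these theorems that we know is the one in \cite{cd}, which follows the multiplier method of Morawetz \cite{m}. It uses four integration by parts identities, justified by $H^2$ regularity up to the boundary. These are linked by a weighted Poincar\'e inequality, a chain of nested cutoffs, and bounds for $\partial_\nu u$ on the flaring boundary. Theorem~\ref{t:one} is completed there by the Phragm\'en--Lindel\"of principle.

We take from \cite{cd} the function $1-(1+x)^{-\delta}$, the fields $w\partial_x$ and $(y-a)\cdot\nabla_y$, and the idea of using different weights above and below an obstacle. Our main observation is that flaring keeps the single vector field
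\[
w\,\partial_x+\kappa\chi^2\,(y-a)\cdot\nabla_y
\]
pointing into $\overline\Omega$, when $\chi$ is a cutoff to the flaring region and $\kappa>0$ is small. Thus $\partial_\nu u$ never has to be estimated, or even defined. One inequality, proved in $H^1_0$ and valid for every complex $z$, replaces the four identities.

The tools have precedents. Ros-Oton and Serra \cite{rs} obtained Pohozaev inequalities at low regularity by testing an equation against a one-sided dilation of the solution, and Lemma~\ref{l:flow} applies that idea to a general flow. Lemma~\ref{l:square} is the completion of the square familiar from proofs of Hardy's inequality. Chandler-Wilde and Monk \cite{cm} used the field $x\partial_x$ for rough surface scattering, and in \cite{csgs} it is blended with the radial field to treat parabolic trapping by obstacles. D'Ancona and Racke \cite{dr} studied the analogue of \eqref{e:star} with $x\in\R^n$, $n\ge3$. Our treatment of the term containing $\im z$ is a variant of those in \cite{dr,cd}.

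\subsection{Outline}
Section~\ref{s:not} fixes notation. Section~\ref{s:one} contains the two lemmas and the proof of Theorem~\ref{t:one}. Section~\ref{s:many} contains the proofs of Theorems~\ref{t:flare}, \ref{t:flat}, and~\ref{t:obs}.

\section{Preliminaries and notation}\label{s:not}

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$, a prime means $\partial_x$, and $C_b^\infty$ is the space of smooth functions which are bounded together with each of their derivatives.

We extend functions on $\Omega$ by zero. Because $\partial\Omega$ is locally Lipschitz,
\begin{equation}\label{e:h10}
H^1_0(\Omega)=\{u\in H^1(\R^d): u=0\text{ almost everywhere outside }\Omega\}.
\end{equation}
This standard fact is proved by localizing, translating into $\Omega$, and mollifying; see \cite[Theorem~5.29]{af}.

The norm in \eqref{e:main} does not increase with $\delta$, so we always assume $0<\delta\le1$. Put
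\[
\rho=1+|x|,\qquad s=\frac{3+\delta}2 .
\]
From now on $z\in\mathbb C\setminus[0,\infty)$, and $u\in H_0^1(\Omega)$ is the weak solution of
\begin{equation}\label{e:eq}
(-\Delta-z)u=f,\qquad\text{where }F:=\|\rho^sf\|<\infty .
\end{equation}
Each theorem is a bound for $\|\rho^{-s}u\|$ in terms of $F$.

To a real vector field $X\in C_b^\infty(\R^d;\R^d)$, with Jacobian matrix $DX$, we attach
\[
A_Xu=X\cdot\nabla u+\tfrac12(\dv X)u,\qquad
Q_X(u)=\re\big\langle (DX)^T\nabla u+\tfrac12u\,\nabla\dv X,\ \nabla u\big\rangle .
\]
Both expressions are linear in $X$.

\section{Domains with one end}\label{s:one}

The two lemmas in this section apply to any $\Omega$, and will be used again in Section~\ref{s:many}. The first is a one-sided form of the Rellich--Morawetz identity.

\begin{lem}\label{l:flow}
If $X\in C_b^\infty(\R^d;\R^d)$ and $X\cdot\nu\le0$ on $\partial\Omega$, then
\begin{equation}\label{e:flow}
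Q_X(u)\le F\Big(\|\rho^{-s}A_Xu\|+|z|^{1/2}\sup_\Omega|X|\,\|\rho^{-s}u\|\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi_t$ be the flow of $X$, let $J_t=\det D\Phi_t$, and let $u_t=J_t^{1/2}\,u\circ\Phi_t$. We first check that $u_t\in H^1_0(\Omega)$ for $t<0$. If $0\le\varphi\in C_c^\infty(\R^d)$, then $\psi=J_{-t}\,\varphi\circ\Phi_{-t}$ is nonnegative and solves $\partial_t\psi=-\dv(\psi X)$, so
\[
\frac d{dt}\int_{\R^d}(1_\Omega\circ\Phi_t)\,\varphi=\frac d{dt}\int_\Omega\psi=-\int_{\partial\Omega}\psi\,X\cdot\nu\ge0 .
\]
Hence $1_\Omega\circ\Phi_t\le1_\Omega$ almost everywhere for $t<0$, and \eqref{e:h10} applies to $u_t$. For these $t$ we therefore have
\begin{equation}\label{e:convex}
\|\nabla u_t\|^2-\|\nabla u\|^2\ge2\re\langle\nabla u,\nabla(u_t-u)\rangle=2\re\langle f+zu,u_t-u\rangle .
\end{equation}
As $t\to0$ we have $(u_t-u)/t\to A_Xu$ in $L^2$, since $u\in H^1(\R^d)$. Also
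\[
D\Phi_t=\mathrm{Id}+t\,DX+O(t^2),\qquad \nabla\log J_t=t\,\nabla\dv X+O(t^2),
\]
uniformly on $\R^d$. By the chain rule and a change of variables, the left side of \eqref{e:convex} is thus $2tQ_X(u)+O(t^2)$. Dividing by $2t<0$ and letting $t\to0$ gives
\begin{equation}\label{e:rellich}
Q_X(u)\le\re\langle f,A_Xu\rangle+\re\big(z\langle u,A_Xu\rangle\big).
\end{equation}

The first term on the right is at most $F\|\rho^{-s}A_Xu\|$. Since $2\re\langle u,A_Xu\rangle=\int\dv(|u|^2X)=0$, the second equals $-\im z\,\im\langle u,X\cdot\nabla u\rangle$. To bound it, start from $\langle f,u\rangle=\|\nabla u\|^2-z\|u\|^2$, and take imaginary parts before and after multiplying by $\bar z$:
\[
|\im z|\,\|u\|^2\le|\langle f,u\rangle|,\qquad |\im z|\,\|\nabla u\|^2\le|z|\,|\langle f,u\rangle| .
\]
Thus $|\im z|\,\|u\|\,\|\nabla u\|\le|z|^{1/2}F\|\rho^{-s}u\|$, and \eqref{e:flow} follows from \eqref{e:rellich}.
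\end{proof}

The second lemma computes $Q_X$ for a horizontal field.

\begin{lem}\label{l:square}
Let $w\in C_b^\infty(\R^d;\R)$ satisfy $\nabla_yw=0$, $w'>0$, and $|w''|\le Cw'$ on $\Omega$. Then
\begin{equation}\label{e:square}
Q_{(w,0)}(u)=\int_\Omega\big(w'|v|^2+m_w|u|^2\big),\quad\text{where}\quad v=u'+\frac{w''}{w'}u,\quad m_w=\frac34w'''-\frac{(w'')^2}{w'}.
\end{equation}
\end{lem}

\begin{proof}
By definition, $Q_{(w,0)}(u)$ is the integral of $w'|u'|^2+\frac12w''\re(u\bar u')$. The integrand in \eqref{e:square} differs from this by $\frac34(w''|u|^2)'$, which integrates to zero because $u\in H^1_0(\Omega)$.
\end{proof}

All of our weights are built from $W(x)=1-(1+x)^{-\delta}$, $x>-1$. Since $(1+\delta)(2-\delta)\ge2$, we have
\begin{equation}\label{e:W}
W'=\frac{\delta}{(1+x)^{1+\delta}},\qquad \frac{W''}{W'}=-\frac{1+\delta}{1+x},\qquad
m_W=\frac{\delta(1+\delta)(2-\delta)}{4(1+x)^{2s}}\ge\frac{\delta}{2(1+x)^{2s}} .
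\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Take $X=(w,0)$, where $w\in C_b^\infty(\R)$ equals $W$ on $[0,\infty)$. Then $X\cdot\nu\le0$, by \eqref{e:star} and $W(0)=0$. On $\Omega$ we have $0\le W\le1-1/\rho$, so that $|X|\le1$, $W/\rho\le1/4$, and
\[
|A_Xu|=\Big|Wv+\Big(\frac{W'}2+\frac{(1+\delta)W}\rho\Big)u\Big|\le|v|+|u| .
\]
Put $U=\|\rho^{-s}u\|$, $V=\|\rho^{-s}v\|$, and $M=1+|z|^{1/2}$. The two lemmas and \eqref{e:W} give
\[
\delta V^2+\frac\delta2U^2\le Q_X(u)\le FV+MFU\le\delta V^2+\frac{F^2}{4\delta}+\frac\delta4U^2+\frac{M^2F^2}\delta .
\]
Hence $\delta^2U^2\le(1+4M^2)F^2\le9M^2F^2$.
\end{proof}

\section{Domains with multiple ends}\label{s:many}

We now allow $m_w$ to be negative in a compact region, provided that a small transversal field can be added there without violating $X\cdot\nu\le0$. The next proposition contains all of the remaining analysis. Below, $c$ and $C$ are positive constants, independent of $f$ and $z$, which may change from line to line.

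\begin{prop}\label{p:main}
Suppose that $w\in C_b^\infty(\R^d;\R)$, $\chi\in C_c^\infty(\R^d;\R)$, and $a\in C^\infty(\R^d;\R^{d-1})$ satisfy
\begin{itemize}
\item[(i)] $\nabla_yw=\nabla_y\chi=0$ and $\chi\,Da=0$ on $\Omega$;
\item[(ii)] $w'\ge c\rho^{-2s}$, $|w''|\le Cw'$, and $m_w\ge c\rho^{-2s}-C\chi^2$ on $\Omega$;
\item[(iii)] $w\nu_x\le0$ on $\partial\Omega$, and $w\nu_x\le-c$ on the part of $\partial\Omega$ where $\chi\,(y-a)\ne0$.
\end{itemize}
Then \eqref{e:main} holds for all sufficiently large $E$ and all $\varepsilon\in(0,1]$.
\end{prop}

\begin{proof}
Let $z=E+i\varepsilon$ with $E\ge1$, and put
\[
N^2=\|\rho^{-s}u\|^2+\|\rho^{-s}u'\|^2,\qquad G=\|\chi\nabla_yu\|,\qquad Y=\big(0,\chi^2(y-a)\big).
\]
By (ii) we have $|u'|\le|v|+C|u|$, and so Lemma~\ref{l:square} gives
\[
Q_{(w,0)}(u)\ge cN^2-C\|\chi u\|^2 .
\]
By (i), and because $\chi$ has compact support,
\[
Q_Y(u)=G^2+\re\int_\Omega\chi\chi'\big(2(y-a)\cdot\nabla_yu+(d-1)u\big)\bar u'\ge\tfrac12G^2-CN^2 .
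\]
Let $X=(w,0)+\kappa Y$, and fix $\kappa>0$ so small that
\[
X\cdot\nu\le0\qquad\text{and}\qquad Q_X(u)\ge c(N^2+G^2)-C\|\chi u\|^2 .
\]
The first is possible by (iii), and the second by the two preceding bounds. Since $\|\rho^{-s}A_Xu\|\le C(N+G)$, Lemma~\ref{l:flow} yields
\begin{equation}\label{e:almost}
N^2+G^2\le CE^{1/2}F(N+G)+C\|\chi u\|^2 .
\end{equation}
Finally, pairing \eqref{e:eq} with $\chi^2u$ gives
\[
E\|\chi u\|^2=\|\chi\nabla u\|^2+2\re\langle\chi'u',\chi u\rangle-\re\langle f,\chi^2u\rangle\le C(N^2+G^2+FN).
\]
For large $E$ the last term of \eqref{e:almost} can therefore be absorbed, leaving $N+G\le CE^{1/2}F$.
\end{proof}

It remains to choose $w$, $\chi$, and $a$. Note that translating or reflecting $w'$ translates or reflects $m_w$ in the same way.

\begin{proof}[Proof of Theorems~\ref{t:flare} and~\ref{t:flat}]
For Theorem~\ref{t:flare}, set $K=1$, $\Omega_1=\Omega\cap\{x\in I\}$, and $a_1=0$. In both cases, take $\chi_0\in C_c^\infty(I)$ equal to $1$ on an interval $[x_0-r,x_0+r]$, $r>0$, and take $w=w(x)$ smooth with
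\[
w(0)=0,\qquad w'>0,\qquad w'(x)=W'(|x-x_0|)\ \text{ for }|x-x_0|\ge r .
\]
Choose $\theta_k\in C_c^\infty(\R^d)$ with disjoint supports and with $\theta_k=1$ near $\overline{\Omega_k}$, and put
\[
\chi=\chi_0(x)\sum_k\theta_k,\qquad a=\sum_ka_k\theta_k .
\]
Then $\chi=\chi_0(x)$ on $\overline\Omega$, and (i) holds. Condition (ii) follows from \eqref{e:W} where $|x-x_0|\ge r$, and from continuity and $\chi=1$ where $|x-x_0|\le r$. For (iii), write $w\nu_x=(w/x)\,x\nu_x$, where $w/x$ extends to a positive continuous function on $\R$. This is nonpositive by \eqref{e:star}. Where $\chi\,(y-a)\neq0$ we have \eqref{e:flare} and $x\in\supp\chi_0$, so it is at most $-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:obs}]
Translate so that $\mco$ projects onto the interval $(-\ell,\ell)$ of the $x$-axis. By strict convexity, $\overline\mco$ has a unique highest point and a unique lowest point. Call their $x$-coordinates $p_+$ and $p_-$. Since $\partial\mco$ is $C^1$, we can fix $b$ and $b_1$ with $|p_\pm|<b<b_1<\ell$.

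Choose $w_\pm\in C_b^\infty(\R)$ with $w_\pm'>0$ and
\[
w_\pm(x)=\sgn(x)\,W(|x|)\ \text{ for }|x|\ge b,\qquad w_\pm(x)=W(x-p_\pm)\ \text{ for }|x-p_\pm|\le r .
\]
This is possible for small $r>0$, because then $-W(b)<W(-r)<W(r)<W(b)$. Take $\chi_\pm\in C_c^\infty((-b_1,b_1)\setminus\{p_\pm\})$ equal to $1$ on the two intervals where $w_\pm$ was not prescribed. As in the previous proof, each pair $(w_\pm,\chi_\pm)$ obeys the inequalities in (ii) on $\R$, by \eqref{e:W} and continuity.

The set $\overline\Omega\cap\{|x|\le b_1\}$ is the union of two disjoint compact sets, $S_+$ above the obstacle and $S_-$ below it. Choose $\theta_\pm\in C_c^\infty(\R^2)$ with disjoint supports and with $\theta_\pm=1$ near $S_\pm$, and put
\[
w=\theta_+w_++(1-\theta_+)w_-,\qquad\chi=\theta_+\chi_++\theta_-\chi_-,\qquad a=\theta_+-\theta_- .
\]
Near $S_\pm$ we have $(w,\chi,a)=(w_\pm,\chi_\pm,\pm1)$, while for $|x|>b_1$ we have $w=w_+=w_-$ and $\chi=0$. This gives (i) and (ii).

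On the walls $y=\pm1$, both $\nu_x$ and $\chi\,(y-a)$ vanish. On the closed upper and lower arcs of $\partial\mco$ respectively, $\nu_x$ has the sign of $p_\pm-x$ and $w$ has the sign of $x-p_\pm$. So the continuous function $w\nu_x$ is negative on $\partial\mco$ except at the highest and lowest points. These points lie outside $\supp\chi$, and (iii) follows by compactness.
\end{proof}

\end{document}
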